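# Integrable and chaotic motion of spinning particles in gravitational wave spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mathisson–Papapetrou–Dixon equations are studied in exact plane gravitational waves, with no expansion in the spin or the amplitude. The world-line is expressed through a geodesic and a time-dependent Euler top. In a harmonic wave the top has a rational first integral if and only if the polarization is linear or circular, and it is then solved by elliptic functions. For all but countably many elliptical polarizations the motion is proved to be chaotic at all sufficiently small nonzero spins, apart from isolated values, however weak the wave.

PACS numbers: 04.20.-q, 04.25.-g, 04.30.Nk, 05.45.-a

## 1 Introduction

A spinning body feels the curvature through its spin, and plane waves are the simplest radiative spacetimes in which this can be studied. Mohseni [1] integrated the pseudo-classical equations, which are linear in the spin, in a circularly polarized harmonic wave. He suggested that the results should carry over to the Mathisson–Papapetrou–Dixon (MPD) equations. Wang [2] has recently solved the problem to linear order in the spin for a general profile. Andrzejewski [3] has reduced it to the geodesic problem under the Ohashi–Kyrian–Semerák condition, for which the spin tensor is parallel transported.

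Less is known about the full equations with the Tulczyjew–Dixon condition. For linearly polarized waves, Mohseni, Tucker and Wang [4] and Kessari et al. [5] used the Killing charges to obtain two coupled nonlinear equations, which they solved for special spin directions. Flanagan et al. [6] treated the spin perturbatively, noting that they knew no way to solve the nonlinear equations. Whether an exact decoupling exists is raised as an open question in [2].

Here we give such a decoupling and use it to decide which harmonic waves allow an extra rational integral. Our main result, Theorem 2, is that elliptical polarization generically makes the motion chaotic, even for arbitrarily weak waves and small spins. The solvability found at linear order therefore does not extend to the MPD equations in general.

Sections 2 and 3 fix the notation. Section 4 contains the decoupling and the solvable cases, and Section 5 treats elliptical polarization. Two appendices deal with the limits of weak and strong coupling.

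## 2 Spinning particles

The momentum $p$, the spin tensor $S^{\mu\nu}$ and the tangent $V$ of the world-line obey [7]

$$Dp^\mu=-\tfrac12R^\mu{}_{\nu\rho\sigma}V^\nu S^{\rho\sigma},\qquad DS^{\mu\nu}=p^\mu V^\nu-p^\nu V^\mu,\qquad S^{\mu\nu}p_\nu=0, \tag{1}$$

where $D=\nabla_V$. These equations are reparametrization invariant. They conserve $m^2=-p\cdot p$ and $S^2=\frac12S_{\mu\nu}S^{\mu\nu}$. We take $m,S>0$ and put $a=S/m$. Dropping the terms of higher order in the spin gives the equations used in [1].

## 3 Plane gravitational waves

A vacuum plane wave has the metric

$$ds^2=-2\,du\,dv-K_{ij}(u)x^ix^j\,du^2+dx^idx^i,\qquad K=\begin{pmatrix}f_+&f_\times\\ f_\times&-f_+\end{pmatrix}. \tag{2}$$

Our $v$ is half that of [1]. The curvature is $R_{uiuj}=K_{ij}$. The null vector $\ell=\partial_v$ is parallel. With $n=\partial_u-\frac12(x\cdot Kx)\ell$ we have $\ell\cdot n=-1$, and along a curve parametrized by $u$

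$$D\partial_i=(Kx)_i\,\ell,\qquad Dn=(Kx)_i\,\partial_i . \tag{3}$$

After a rotation or reflection of the axes and a shift of $u$, any harmonic wave takes the form

$$f_+=(1-\epsilon)h\omega^2\sin\omega u,\qquad f_\times=(1+\epsilon)h\omega^2\cos\omega u,\qquad 0\le\epsilon\le1. \tag{4}$$

The polarization is circular for $\epsilon=0$, which is the wave of [1]. It is linear for $\epsilon=1$ and elliptical otherwise.

## 4 The particle's trajectory and spin

We use $u$ as parameter, as we may on any timelike curve, and denote $d/du$ by a prime. The component $P=p^u$ is conserved. Put $\gamma=P/m$. As in [2], we adapt a triad orthogonal to $p$ to the vector $\ell$:

$$e_i=\partial_i+\frac{p_i}{P}\,\ell\quad(i=1,2),\qquad e_3=\frac{\ell}{\gamma}-\frac pm .$$

The last equation in (1) says that $S^{AB}=S\,\varepsilon^{ABC}s_C$ in this triad, with $s$ a unit vector. Define

$$d=a(-s_2,s_1),\qquad \kappa=Kd .$$

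Then $S^{u\nu}=Pd_ie_i^\nu$, and the force in (1) is $P\kappa_i\partial_i+P(x'\cdot\kappa)\ell$. By (3), its transverse part gives

$$p_i'=-P\,[K(x-d)]_i,\qquad\text{and hence}\qquad De_i=\kappa_i\ell . \tag{5}$$

The $u\nu$ components of the spin equation read $D(Pd_ie_i)=PV-p$, that is,

$$V=\frac pP+d_i'e_i+(d\cdot Kd)\,\ell . \tag{6}$$

Thus $X=x-d$ satisfies $X_i'=p_i/P$, and by (5) it obeys the transverse geodesic equation. The analogous shift in [3] is by a constant vector.

The triad components of $DS^{\mu\nu}$ vanish. Since $e_3\cdot De_i=\gamma\kappa_i$ and $e_j\cdot De_i=0$, this means $s_i'=\gamma\kappa_is_3$ and $s_3'=-\gamma\kappa_is_i$. Extending $K$ by zero to a $3\times3$ matrix, we obtain

$$s'=\gamma a\,(Ks)\times s . \tag{7}$$

These are Euler's equations with a time-dependent inertia tensor. The coefficient of $\ell$ in (6) is

$$v'+\tfrac12x\cdot Kx=\frac1{2\gamma^2}+\tfrac12|X'|^2+d'\cdot X'+d\cdot Kd .$$

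Integrating, we find the world-line:

$$x=X+d,\qquad X''=-KX,\qquad v=v_0+\frac u{2\gamma^2}+\tfrac12X\cdot X'+d\cdot X'+\tfrac12\int d\cdot Kd\,du . \tag{8}$$

Conversely, (7) and (8) solve all of (1). The triad components and the $u\nu$ components exhaust the spin equation. The only unused part of the force equation is its contraction with $p$. This reads $\kappa\cdot d'=0$ and follows from (7).

Equation (6) also gives

$$\gamma^2V\cdot V\le-1+2\chi(1-s_3^2)+\chi^2s_3^2(1-s_3^2),\qquad \chi=\gamma^2a^2\sqrt{f_+^2+f_\times^2}.$$

All the world-lines are therefore timelike when $\chi<1/2$.

**Linear polarization.** Write $s_3=z$ and $w=s_1+is_2=\sqrt{1-z^2}\,e^{i\psi}$. Let $f_+=0$, with $f_\times$ arbitrary. In the variable $\vartheta=\gamma a\int f_\times du$, Eq. (7) is autonomous and conserves $I=s_1s_2$. Moreover $dz/d\vartheta=s_2^2-s_1^2$, whose square is $(1-z^2)^2-4I^2$. Hence

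$$z=\sqrt{1-2|I|}\;\mathrm{sn}\!\left(\sqrt{1+2|I|}\,(\vartheta-\vartheta_0),k\right),\qquad k^2=\frac{1-2|I|}{1+2|I|}, \tag{9}$$

and $s_1,s_2$ follow algebraically. The special solutions of [4, 5] are equilibria of this top.

**Harmonic waves.** For the wave (4) put

$$\tau=\omega u/2,\qquad \phi=\psi+\tau,\qquad b=2\gamma a h\omega .$$

With a dot for $d/d\tau$, Eq. (7) becomes $\dot\phi=\partial_zH$, $\dot z=-\partial_\phi H$, where

$$H=z+\tfrac12B(1-z^2),\qquad B=b\,[\sin2\phi+\epsilon\sin(2\phi-4\tau)] . \tag{10}$$

The spin, the amplitude and the frequency enter only through the coupling $b$. We write $H=H_0+\epsilon H_1$ and denote the value of $H$ by $E$.

**Circular polarization.** For $\epsilon=0$, $E$ is conserved and

$$\dot z^2=b^2(1-z^2)^2-4(E-z)^2,\qquad b(1-z^2)e^{2i\phi}=-\dot z+2i(E-z). \tag{11}$$

So $z$ is an elliptic function of $\tau$, possibly degenerate, and $\phi$ needs no further integration. The equation for $X$ has constant coefficients in the rotating frame, with the frequencies $\frac\omega2\sqrt{1\pm4h}$ known from [1]. This gives the general MPD solution in the wave of [1], up to the quadrature in (8).

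## 5 Elliptically polarized waves

### 5.1 First integrals

**Theorem 1.** *For any $b>0$, Eq. (7) in the wave (4) has a nonconstant first integral on the sphere that is rational in $s$ and $\zeta=e^{i\omega u}$ if and only if $\epsilon=0$ or $\epsilon=1$.*

*Proof.* In those two cases $E$ and $s_1s_2$, respectively, are such integrals. Let $0<\epsilon<1$. We follow Ziglin's method [8] and linearize at $z=1$, treating $w,\bar w$ as independent:

$$i\zeta\frac{dw}{d\zeta}=\frac b2(\zeta^{-1}+\epsilon\zeta)\,\bar w,\qquad i\zeta\frac{d\bar w}{d\zeta}=\frac b2(\zeta+\epsilon\zeta^{-1})\,w . \tag{12}$$

The lowest-order homogeneous part of a rational integral is an integral of (12). After subtracting a constant if necessary, this part depends on $(w,\bar w)$. Its zeros or poles then form invariant lines, which give an algebraic solution $Y=w/\bar w$ of

$$i\zeta\frac{dY}{d\zeta}=\frac b2\left[\zeta^{-1}+\epsilon\zeta-(\zeta+\epsilon\zeta^{-1})Y^2\right].$$

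Since (12) is regular for $\zeta\ne0,\infty$, $Y$ is rational in some root $\zeta^{1/n}$. Comparing leading powers gives

$$Y=Y_\infty+o(\zeta^{-1}),\quad Y_\infty^2=\epsilon;\qquad Y=Y_0+o(\zeta),\quad Y_0^2=1/\epsilon,$$

at infinity and at zero respectively. Hence the rational differential

$$d\log\bar w=\frac b{2i}(\zeta+\epsilon\zeta^{-1})\,Y\,\frac{d\zeta}\zeta$$

has no residue at $0$ or $\infty$. Its other residues are the positive orders of the zeros of $\bar w$. Their sum vanishes, so $\bar w$ has no zeros. Then $Y$ has no poles and is constant, which contradicts $Y_0^2\ne Y_\infty^2$. ∎

### 5.2 Chaos

**Theorem 2.** *There are a connected open set $\mathcal U\subset\{b>0,\ 0<\epsilon<1\}$ and a real-analytic function on $\mathcal U$, not identically zero, with the following properties.*

1. *$\mathcal U$ contains a segment $0<b<b_0(\epsilon)$ for every $\epsilon\in(0,1)$, and a segment $0<\epsilon<\epsilon_0(b)$ for every $b>0$.*
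2. *Wherever the function is nonzero, the map of the spin sphere over one period of the wave has positive topological entropy, a horseshoe, and no nonconstant real-analytic first integral.*

*In particular, for every $\epsilon\in(0,1)$ outside a countable set, the motion is chaotic for all $b\in(0,b_0(\epsilon))$ outside a discrete subset of that interval.*

At small $b$ the relevant separatrices agree to all orders of averaging, so we do not estimate their splitting directly. We continue them analytically to large $b$ and show that there they cannot coincide. Related continuation arguments for invariant curves consisting of periodic points are given in [9, 10].

**Step 1: a section map.** For $|E|<1$, the equation $H=E$ has exactly one root in $(-1,1)$:

$$z=\frac{1-r}B,\qquad r=\sqrt{1-2BE+B^2}=\dot\phi>0 .$$

We may thus use $\phi$ as time, with $z(\tau,E,\phi)$ as Hamiltonian. Advancing $\phi$ from $\pi/4$ to $5\pi/4$ takes a time $\pi+A$ and changes $E$ by $\mathcal D$. This defines an analytic, exact area-preserving map

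$$F(\tau,E)=(\tau+A,\ E+\mathcal D),$$

which commutes with $\tau\mapsto\tau+\pi/2$. We shall use it near the connected parameter set

$$\Lambda=\{b=0,\ 0\le\epsilon<1\}\cup\{b\ge0,\ \epsilon=0\},$$

on which $E$ is conserved.

**Step 2: the resonance at $\epsilon=0$.** Here the time of a half-turn is $T(E)=\int_0^\pi d\phi/r$. This function is even and strictly convex, so $T'>0$ on $(0,1)$. Also $T(0)<\pi$, while

$$T(1^-)=\int_0^\pi\frac{d\phi}{|1-b\sin2\phi|}>\pi .$$

Hence for every $b>0$ the equation $T=\pi$ has exactly one root $E_*\in(0,1)$, and it is simple.

The solution with this energy that leaves the section at time $\theta$ has $z=z_0(\tau-\theta)$, where $z_0$ is even and has period $\pi$. Along any unperturbed solution, (11) gives

$$H_1=(E-z)\cos4\tau+\tfrac12\dot z\sin4\tau . \tag{13}$$

An integration by parts yields

$$\int_\theta^{\theta+\pi}H_1\,d\tau=M\cos4\theta,\qquad M=-3\int_0^\pi z_0\cos4\tau\,d\tau . \tag{14}$$

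Since $\dot E=\epsilon\,\partial_\tau H_1$, it follows that $\mathcal D(\theta,E_*)=-4\epsilon M\sin4\theta+O(\epsilon^2)$.

We claim that $M\ne0$ for all $b>0$. The quartic in (11) has four distinct real roots, so $z_0$ has periods $\pi$ and $2i\beta$ with $\beta>0$. Its two simple poles lie on $\operatorname{Im}\tau=\beta$ and have residues $\pm1/b$. If they are a distance $2\alpha$ apart, integrating $z_0e^{4i\tau}$ around a period rectangle gives

$$|M|=\frac{6\pi\,|\sin4\alpha|}{b\,\sinh4\beta}.$$

On the line of the poles, $z_0$ traverses the other real branch of (11). That branch is parametrized by $z=(1+r)/B$ with $|d\tau/d\phi|=1/r$, and the poles occur at $B=0$. The two gaps between consecutive poles are therefore

$$2\alpha=\int_{B<0}\frac{d\phi}r,\qquad \pi-2\alpha=\int_{B>0}\frac{d\phi}r ,$$

with $0<\phi<\pi$. Because $E_*>0$, the first integral is the smaller. Thus $0<4\alpha<\pi$, and $M\neq0$.

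**Step 3: the pendulum limit.** Appendix A shows that for small $b$

$$A=\tfrac\pi4b^2(1-\epsilon^2)(3E^2-1)+O(b^3),\qquad \mathcal D=O(b^3), \tag{15}$$

and that on the curve $A=0$, $E>0$,

$$\mathcal D=-\frac{\pi}{6\sqrt3}\,b^4\epsilon(1-\epsilon^2)\sin4\tau+O(b^5). \tag{16}$$

Together with Step 2, this gives the following description near every point of $\Lambda$.

- The analytic function $A/b^2$ has a simple zero $E=E_*(\tau)$. On $\Lambda$ it is independent of $\tau$, so $\partial_\tau E_*=O(b\epsilon)$.
- Since $\mathcal D$ vanishes at $\epsilon=0$, we have $\mathcal D=O(b^3\epsilon)$ and $\mathcal D(\tau,E_*)=b^4\epsilon f(\tau)$, with $f$ analytic in $\tau,b,\epsilon$.
- On $\Lambda$, $f=c\sin4\tau$ with $c\neq0$. By (16) and continuity, $c<0$.

In the variable $J=E-E_*(\tau)$ the map is

$$\tau_1-\tau=b^2J\,[\mu(\tau)+O(J)],\qquad J_1-J=b^4\epsilon f(\tau)+J\,C(\tau,J).$$

Here $C=O(b^3\epsilon)$, and $\mu$ is positive and independent of $\tau$ on $\Lambda$. The Jacobian equals one at $J=0$, which forces $C(\tau,0)=b^6\epsilon\mu\,\partial_\tau f$. Putting $J=b\sqrt\epsilon\,j$ and $\delta=b^3\sqrt\epsilon$, we get for bounded $j$

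$$\tau_1=\tau+\delta\,[\mu j+O(b\sqrt\epsilon)],\qquad j_1=j+\delta\,[f+O(b\sqrt\epsilon)], \tag{17}$$

with the same estimates for derivatives.

As the parameters tend to a point of $\Lambda$, the iterate $F^{\lfloor1/\delta\rfloor}$ converges in $C^1$ to the time-one map of the pendulum with vector field $(\mu j,\ c\sin4\tau)$. So $F$ has a saddle $O$ near $\tau=\pi/4$, and its translate $O'$ lies near $3\pi/4$. By the stable manifold theorem, compact pieces of their invariant manifolds are $C^1$-close to the pendulum separatrices. They depend analytically on the parameters for $b,\epsilon>0$.

Around each point of $\Lambda$ choose a small rectangle in which this holds. Let $\mathcal U$ be the part of the union of these rectangles with $b>0$ and $0<\epsilon<1$. It is connected and has property 1. On $\mathcal U$, the upper branches of $W^u(O)$ and $W^s(O')$ are graphs over $[3\pi/8,5\pi/8]$. Their difference $\Delta(\tau;b,\epsilon)$ is analytic.

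**Step 4: $\Delta$ does not vanish identically.** Suppose that it does. Fix a large $b$. Appendix B provides a number $\epsilon_1=\epsilon_1(b)>0$ with the following properties.

**(a)** For $0\le\epsilon\le\epsilon_1$ and $1\le\pi+\theta'-\theta\le5$, there is a solution that leaves $\phi=\pi/4$ at time $\theta$ and reaches $\phi=5\pi/4$ at time $\theta'+\pi$. It is transverse to the section at both ends and analytic in $\theta,\theta',\epsilon$. At $\epsilon=0$ it is the solution with $E\in(0,1)$.

**(b)** Let $L(\theta,\theta')=\int[H\,d\tau+(1-z)\,d\phi]$ be its action, and let $W(\theta)=L(\theta,\theta)$. For $0<\epsilon\le\epsilon_1$, $W$ has exactly two critical points per period $\pi/2$. They are a nondegenerate minimum $\theta_0$ near $\pi/4$ and a nondegenerate maximum.

**(c)** For $\epsilon=\epsilon_1$, no solution from (a) that ends at time $\pi/8$ has the same energy there as one that starts at that time.

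The initial and final energies are $-L_1$ and $L_2$, where subscripts denote partial derivatives. By transversality, $\theta'$ is locally an analytic function of $\theta$ and the initial energy $E$. Differentiating $E=-L_1$ with respect to $E$ shows that $L_{12}$ never vanishes. At $\epsilon=0$ we have $L_{12}=-1/T'$, so $L_{12}<0$ throughout.

Thus $L$ generates a twist map that continues $F$. Its fixed point at $\theta_0$ has trace $2-W''/L_{12}>2$, and continues the saddle $O$.

Call a *connection* an invariant graph from $O$ to $O'$ on which the map moves every interior point to the right. Equivalently, it is an increasing homeomorphism $G$ of $[\theta_0,\theta_0+\pi/2]$, with $G(\theta)>\theta$ in the interior, such that

$$L_2(G^{-1}\theta,\theta)+L_1(\theta,G\theta)=0 . \tag{18}$$

Since $0\le G\theta-\theta\le\pi/2$, all arguments of $L$ lie well inside the range in (a). By our supposition, a connection exists for all small $\epsilon>0$. We show that it persists up to $\epsilon_1$.

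*Passage to limits.* Subtract (18) at two values of $\theta$. The increments of $G$ and $G^{-1}$ have the same sign, and $-L_{12}$ has a positive lower bound. So $G$ and $G^{-1}$ are Lipschitz uniformly in $\epsilon$; this is the classical estimate for invariant curves [11]. Consequently, if connections exist for a sequence tending to some $\epsilon>0$, a subsequence converges to a homeomorphism $G\ge\mathrm{id}$ satisfying (18).

Put $E(\theta)=-L_1(\theta,G\theta)$. By (18),

$$L(\theta,G\theta)-\int_\theta^{G\theta}E$$

has zero derivative and is constant. An interior fixed point of $G$ would therefore be a critical point of $W$ with the value $W(\theta_0)$. This is excluded by (b), so the limit is a connection.

*Continuation.* Suppose connections exist on $(0,\epsilon]$ with $\epsilon<\epsilon_1$. The connection at $\epsilon$ is a branch of both $W^u(O)$ and $W^s(O')$. It is an analytic curve and a Lipschitz graph, so it is nowhere vertical. Take compact pieces of the two manifolds covering the left and right three quarters of the interval. They remain graphs at nearby parameter values and vary analytically. Their difference on the overlap vanishes for smaller $\epsilon$, and hence for slightly larger $\epsilon$ too. There they again form a connection.

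A connection therefore exists at $\epsilon_1$. Extend it periodically. Equation (18) at $\theta=\pi/8$ then contradicts (c).

**Step 5: conclusion.** Choose $\tau_*$ such that $\Delta(\tau_*;\cdot,\cdot)\not\equiv0$. This is the function in the theorem.

Where it is nonzero, the two analytic branches are distinct. Since $F$ is exact, no net area passes between them, so $\Delta$ changes sign and the branches cross topologically. The points $O$ and $O'$ belong to the same closed orbit of (10), with time taken modulo $\pi/2$. The translates of the crossing thus form a heteroclinic cycle among the points of a hyperbolic periodic orbit of the stroboscopic map.

A cycle of topological crossings implies positive topological entropy [12]. A smooth diffeomorphism of a compact surface with positive entropy has a horseshoe [13], and a horseshoe excludes a nonconstant real-analytic integral [14]. Passing to the nonrotating frame does not affect these properties, since the frames agree whenever $\tau$ is a multiple of $2\pi$.

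Finally, a nonzero analytic function on $\mathcal U$ can vanish on a segment $\epsilon=\mathrm{const}$ for only countably many $\epsilon$. On every other such segment its zeros are isolated. ∎

## 6 Discussion

Since $b=2\gamma ah\omega$, small coupling is reached in any given wave by taking the spin small. The condition $\chi<1/2$ then holds as well, so the chaotic world-lines are timelike. Large couplings enter the proof only as an auxiliary range of Eq. (10).

The chaos is visible in the position. For $X=0$, Eq. (8) gives $x=a(-s_2,s_1)$. The particle then stays within a transverse distance $a$ of the axis and reproduces the motion of its spin.

At first order in $a$, the vector $s$ is constant and the transverse motion is a displaced geodesic. By (19) below, the full equations add a secular precession

$$\dot\psi\simeq\tfrac14b^2(1-\epsilon^2)(1-3z^2).$$

Unless the polarization is linear, the linear theory therefore fails for generic spin directions after a number of wave periods of order $b^{-2}$.

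The results have limits. We have not shown that the exceptional set in Theorem 2 is empty, and outside $\mathcal U$ we have only Theorem 1. We give no lower bound on the width of the chaotic layer, which is expected to be exponentially small at weak coupling. Everything concerns the pole-dipole equations (1). A spin-induced quadrupole enters at the same order as (7) and has not been included.

## Appendix A: the small-$b$ limit

In the nonrotating frame, with $\{\psi,z\}=1$, the Hamiltonian is

$$h_+e^{2i\tau}+h_-e^{-2i\tau},\qquad h_+=\frac b{4i}(w^2-\epsilon\bar w^2),\qquad h_-=\overline{h_+}.$$

Average over $\tau$ by Lie transforms with zero-mean generators. The result is a universal series of nested brackets, each containing equally many $h_+$ and $h_-$. By the Jacobi identity there is only one independent such bracket in degree two, and one in degree four. To fourth order,

$$\bar H=\frac i2\{h_+,h_-\}+\frac i{16}\{h_+,\{h_-,\{h_+,h_-\}\}\}.$$

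The two constants are fixed by the solvable example $h_\pm=\frac g2(s_1\mp is_2)$. There the brackets equal $ig^2s_3/2$ and $-ig^4s_3/4$. Passing to the rotating frame gives

$$\bar H=\left(2-\sqrt{4+g^2}\right)s_3=\left(-\frac{g^2}4+\frac{g^4}{64}+\dots\right)s_3 .$$

In our case, for any function $\varphi(z)$,

$$\{w^2,\bar w^2\}=-8iz(1-z^2),\qquad \{w^2,\{w^2,\varphi\}\}=-4w^4\,\frac{d^2\varphi}{dz^2}.$$

It follows that

$$\bar H=\frac{b^2}4(1-\epsilon^2)z(1-z^2)-\frac{3b^4}{32}\epsilon(1-\epsilon^2)z(1-z^2)^2\cos4\psi+b^4k(z,\epsilon), \tag{19}$$

where $k$ does not depend on $\psi$. The remainder is $O(b^5)$.

The transformed system in the rotating frame has Hamiltonian $z+\bar H(z,\phi-\tau)+O(b^5)$. Its section map has the displacements

$$\bar A=-\pi\,\partial_z\bar H+O(b^4),\qquad \bar{\mathcal D}=-\pi\,\partial_\psi\bar H+O(b^5),$$

evaluated at $z=E$ and $\psi=\pi/4-\tau$.

The averaging transformation, followed by the flow back to the section, conjugates this map to $F$ by an analytic map $\mathrm{id}+O(b)$. By the mean value theorem, $(\bar A,\bar{\mathcal D})$ and $(A,\mathcal D)$ at corresponding points are related by a matrix $1+O(b)$. This gives (15). Where $A=0$, we have $E=1/\sqrt3+O(b)$ and $\mathcal D=(1+O(b))\bar{\mathcal D}$, which gives (16).

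## Appendix B: the large-$b$ limit

We prove (a)–(c) of Step 4. Below, $N$ and $c$ are positive constants independent of $b$, which may change from line to line. Put $q=1-z$.

**The unperturbed solutions.** For large $b$ we have $T(0)<1$ and $T(1^-)=\infty$. So each $\Theta\in[1,5]$ is the half-turn time of exactly one energy $E\in(0,1)$. Start this solution on the section at $\tau=0$. Then

$$\dot z(0)=0,\qquad \frac1{2b}\le1+z(0)\le\frac2b,\qquad \ddot z=-2b^2z(1-z^2)+4(E-z),$$

and $z$ is symmetric about $\Theta/2$.

For $z\le-1/2$ we have $\ddot z\ge b^2(1+z)$. For $|z|\le1/2$, Eq. (11) gives $|\dot z|\ge b/2$. Hence $z$ reaches $1/2$ in a time $O(b^{-1}\log b)$. For $z\ge1/2$ we have $\ddot q\ge b^2q$, and the maximum principle gives

$$q(\tau)\le b^Ne^{-b\min(\tau,\Theta-\tau)} . \tag{20}$$

At the midpoint $1-E\le(1+b)q$, so $1-E=O(e^{-cb})$. Also $|\dot z|\le b$, so $q\ge1$ for $\tau\le1/(2b)$. Since $\cos4\tau\ge0$ on $[0,\pi/8]$, we obtain

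$$\int_0^{\Theta/2}q\cos4\tau\,d\tau\ge\frac cb . \tag{21}$$

In particular $M\ge c/b$.

**The linearized boundary problem.** Use the canonical coordinates $\xi+i\eta=\sqrt{2q}\,e^{i\phi}$. In them $H$ is a polynomial, with

$$H_0=1-q+b(1-q/2)\,\xi\eta ,$$

and both ends of the section lie on the line $\xi=\eta$. Consider $\dot y=\mathsf Ay+\mathsf f$, where $\mathsf A$ is the linearized vector field along the unperturbed solution and $y(0),y(\Theta)$ lie on that line. We claim that, in supremum norms,

$$\|y\|\le b^N\|\mathsf f\| . \tag{22}$$

Everywhere $\mathsf A=O(b)$. By (20), outside two end intervals of length $O(b^{-1}\log b)$ we have $\mathsf A=b\,\mathrm{diag}(1,-1)+O(1)$. Apply Gronwall's inequality on the end intervals. Between them, integrate the contracting component forwards and the expanding component backwards. This gives

$$\|y\|\le b^N\big(|y(0)|+|y(\Theta)|+\|\mathsf f\|\big). \tag{23}$$

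The quantity $e=\nabla H_0\cdot y$ satisfies $\dot e=\nabla H_0\cdot\mathsf f$, and $\nabla H_0=O(e^{-cb})$ at the midpoint. Therefore

$$|e(0)|+|e(\Theta)|\le O(e^{-cb})\|y\|+O(b)\|\mathsf f\|.$$

At the ends $y$ is radial, and the radial derivative of $H_0$ has modulus $\sqrt{2q}\,r\ge1$. So $|y|\le|e|$ there, and (23) yields (22). The homogeneous boundary problem thus has only the zero solution, and the inhomogeneous one is uniquely solvable.

**Proof of (a) and (b).** The difference $y$ between a perturbed and an unperturbed solution obeys the linear equation with $\mathsf f=O(b|y|^2+b|\epsilon|)$. By (22), the contraction principle applies for complex $|\epsilon|\le b^{-N}$ and $|\operatorname{Im}\theta|\le1$, where the initial time $\theta$ enters only as a phase in $H_1$. It gives a holomorphic solution with

$$\|y\|\le b^N|\epsilon| . \tag{24}$$

Analyticity in $\Theta$ follows from the implicit function theorem. For real parameters and $|\epsilon|$ below a sufficiently negative power of $b$, the solution stays in $q<2$ and is transverse to the section. This proves (a).

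Since $q\,d\phi=\frac12(\xi\,d\eta-\eta\,d\xi)$, the action is holomorphic and bounded by $b^N$. Its first variation in $\epsilon$ is (14). Cauchy's estimates give

$$W=W|_{\epsilon=0}+\epsilon M\cos4\theta+O(b^N\epsilon^2),$$

together with two derivatives in $\theta$. As $M\ge c/b$, property (b) holds for $\epsilon_1=b^{-N_1}$ with $N_1$ a sufficiently large constant.

**Proof of (c).** Suppose two such solutions have the same energy at time $\pi/8$. After the symmetry $\phi\mapsto\phi+\pi$, they join into one solution. Follow it from the midpoint of the first piece to the midpoint of the second. At both midpoints, (20) and (24) give

$$|H-1|\le O(e^{-cb})+b^N\epsilon^2 .$$

On the other hand, $\dot E=\epsilon\,\partial_\tau H_1$. On each unperturbed piece, (13) gives

$$\partial_\tau H_1=-4(q-1+E)\sin4\tau-2\dot q\cos4\tau .$$

Integrate by parts. The boundary terms vanish at $\tau=\pi/8$ and are exponentially small at the midpoints. By (24), the change in $H$ is therefore

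$$-12\,\epsilon\int q\,\cos4(\tau-\pi/8)\,d\tau+O(e^{-cb}+b^N\epsilon^2).$$

By (21) the integral is at least $c/b$. Hence $c\epsilon/b\le O(e^{-cb})+b^N\epsilon^2$. This is false for $\epsilon=b^{-N_1}$ once $N_1$, and then $b$, are chosen large enough. ∎
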